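\documentclass[12pt]{iopart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Arbitrary optical lattices for ultracold atoms induced by a single mode of a photonic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuous periodic potential in two dimensions can be induced, to any accuracy, by one extended mode of a photonic crystal. The crystal is a stack of corrugated slabs of a single lossless dielectric. Its refractive index, the wavelength and the lattice are prescribed independently. The band structure and the Gross-Pitaevskii ground state of the atoms in the gaps converge to those of the chosen potential, with Casimir-Polder forces included, and the density near the dielectric is exponentially small. The construction uses the zero-point motion across the gap, which turns the design of the surface into a solvable equation of Cole-Hopf type. We illustrate it with a square lattice and with a lattice containing defects.
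\end{abstract}

\maketitle

\section{Introduction}

\noindent Periodic structures govern the motion of both light and matter. A photonic crystal shapes light through the arrangement of a dielectric, and an optical lattice shapes matter waves through the arrangement of light. Since a dielectric can be patterned far below the wavelength, it is natural to ask how much of this freedom can be passed on to the atoms.

Barragan, Mondragon-Shem and Vinck-Posada \cite{Barragan} proposed using the extended modes of a photonic crystal as optical lattices, and computed the Gross-Pitaevskii (GP) ground state for a square array of thin posts. They suggested that other crystals would give more elaborate potentials, including defects. They left this open, mainly because the modes in question have intensity minima inside the dielectric, so that the atoms collide with it.

Stable traps in photonic crystals have since been designed with Casimir-Polder (CP) forces included \cite{Hung,Tudela,Yu}. The closest work to ours is that of Gonz\'alez-Tudela \textit{et al} \cite{Tudela}, who hold the atoms near a patterned slab at the node of a standing wave. They find that guided-mode lattices lose contrast below the period $\lambda/2n$, with $n$ the refractive index, and they reach 50 nm by letting CP forces form the lattice. Plasmonic arrays \cite{Gullans} and doubly dressed states \cite{Bellouvet} give other near-field lattices, and trapping with metasurfaces is reviewed in \cite{Fang}. The near-field designs concern particular lattices and are evaluated numerically. Arbitrary subwavelength potentials have been proposed by another route, which needs three-level atoms and fast modulation in time \cite{Lacki,Subhankar}. We know of no result that determines which potentials a photonic crystal can induce.

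Here we prove that, up to an arbitrarily small error, it can induce all periodic potentials of two variables (Theorem \ref{main}). One far-detuned Bloch mode supplies the lattice, the transverse confinement and a barrier on every dielectric surface. There is no condition on the shape or depth of the potential, on the ratio of its period to the wavelength, or on the dielectric contrast. The result is asymptotic: it holds for shallow corrugations and correspondingly intense light.

We proceed in three steps. Section 2 treats separately the light in a corrugated crystal and the atoms in a tightly confining gap. Section 3 couples the two and solves the inverse problem for the surface. Section 4 gives the main theorem, two examples and the limitations of the scheme.

\section{Periodic relief}

\noindent We fix a unit of length and set $\hbar^2/2m=1$. Positions are written $(\bx,z)$. Let $\Lambda$ be a lattice in the plane, $\T=\mathbb{R}^2/\Lambda$ its cell, and $\langle\cdot\rangle$ the average over $\T$. Fourier coefficients are labelled by reciprocal vectors $\bG$, and $K=|\bG|$. The constants $C$, and those implied by $O(\cdot)$, do not depend on the small parameter $\delta>0$.

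\subsection{Photonic crystals}

\noindent Fix a dielectric constant $\varepsilon=n^2>1$, a vacuum wave number $k=2\pi/\lambda$, and lengths $0<b<d<\pi/2k$. Define $t\in(0,\pi/2nk)$ and $D$ by
\begin{equation}
n\tan(kd)\tan(nkt)=1,\qquad D=d+t. \label{edge}
\end{equation}
The relief $h$ is a real trigonometric polynomial on $\T$ with $\langle h\rangle=0$. The crystal is empty in the gaps
\begin{equation}
|z-2jD|<d+\delta h(\bx),\qquad j\in\mathbb{Z}, \label{crystal}
\end{equation}
and is filled with the dielectric elsewhere. We call its dielectric function $\epsilon_\delta$.

We look for $\Lambda$-periodic modes whose in-plane part $\bE_\parallel$ is odd about $z=0$ and even about $z=D$, while $E_z$ has the opposite parities. These are Bloch modes with $\bE(\bx,z+2D)=-\bE(\bx,z)$. Let $\mathcal{H}$ be the space of fields on $\T\times(0,D)$ that are square integrable together with their curl and have $\bE_\parallel=0$ at $z=0$. A mode of wave number $k'$ is a field $\bE\in\mathcal{H}$ such that
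\begin{equation}
\int(\nabla\times\bE)\cdot(\nabla\times\bF)=k'^2\int\epsilon_\delta\,\bE\cdot\bF\qquad\mbox{for all }\bF\in\mathcal{H}. \label{weak}
\end{equation}
The nonzero eigenvalues are discrete, as for any photonic crystal at a fixed Bloch vector.

For $\delta=0$, condition (\ref{edge}) places a band edge at $k'=k$. The modes there are $\bp\,u(z)$, with $\bp$ any in-plane vector and
\begin{equation}
u=\frac{\sin kz}{k}\quad(|z|\le d),\qquad u=u(d)\frac{\cos nk(D-z)}{\cos nkt}\quad(d\le z\le D).
\end{equation}
The centre of the gap is therefore dark, and its walls are bright.

The response to the relief is described by $\kappa_0^2=K^2-k^2$, $\kappa_1^2=K^2-\varepsilon k^2$ and the real functions
\begin{eqnarray}
Y(K)&=&\cosh\kappa_0d+\frac{\sinh\kappa_0d}{\kappa_0}\,\kappa_1\tanh\kappa_1t,\\
Z(K)&=&\cosh\kappa_0d+\varepsilon\,\kappa_0\sinh\kappa_0d\,\frac{\tanh\kappa_1t}{\kappa_1}.
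\end{eqnarray}
Both vanish at $K=0$ by (\ref{edge}), and both are positive for $K>0$. For $Y$, note that $\kappa_0Y/\sinh\kappa_0d=\kappa_0\coth\kappa_0d+\kappa_1\tanh\kappa_1t$ increases strictly with $K$. For $K\ge k$ we have $Z\ge\cosh\kappa_0d$. For $K<k$,
\[
Z=\cos|\kappa_0|d-\varepsilon|\kappa_0|\sin(|\kappa_0|d)\,\frac{\tan|\kappa_1|t}{|\kappa_1|},
\]
which increases strictly because $|\kappa_0|$ and $|\kappa_1|$ decrease.

We now define a real function $g$ of zero mean and an operator $L$ by
\begin{equation}
g_\bG=-\frac{(\varepsilon-1)u(d)}{Z(K)}\,h_\bG,\qquad (Lg)_\bG=k^2\left[1+\frac{Z(K)}{Y(K)}\right]g_\bG\qquad(\bG\neq0). \label{gL}
\end{equation}
The map $h\mapsto g$ is a bijection of the real trigonometric polynomials of zero mean. Since $Z/Y\to(1+\varepsilon)/2$ as $K\to\infty$, the operator $L$ is bounded on every Sobolev space $H^l(\T)$.

The next calculation is a perturbation theory for shifting boundaries, in the spirit of \cite{Johnson}.

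\begin{proposition}\label{field}
For small $\delta$, the modes with wave number near $k$ span a two-dimensional space of fields $\bE^\bp$, linear in $\bp$ and real for real $\bp$. They satisfy $\nabla\times\nabla\times\bE^\bp=\epsilon_\delta\bE^{M\bp}$, where $M$ is a real $2\times2$ matrix with real eigenvalues, analytic in $\delta$ and in the coefficients of $h$. Moreover:

(i) $\bE^\bp=\bp u+O(\delta)$ throughout the crystal. For $|z|\le b$ we have $\bE^\bp=\bp u+\delta\be^\bp+O(\delta^2)$, with all derivatives, and
\begin{equation}
e^\bp_z(\bx,0)=\bp\cdot\nabla g,\qquad \sum_{\bp=\hat{\mathbf{x}},\hat{\mathbf{y}}}\bp\cdot\partial_z\be^\bp(\bx,0)=(\nabla^2+L)g. \label{near}
\end{equation}

(ii) $M=k^2I+\delta^2M_2+O(\delta^3)$, and the symmetric traceless part of $M_2$ is a fixed positive multiple of
\begin{equation}
Q(h)=\sum_{\bG\ne0}|h_\bG|^2\sigma(K)S_\bG,\qquad S_\bG=\hat\bG\hat\bG^{\mathsf T}-\frac{I}{2}, \label{Q}
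\end{equation}
where $\sigma=\kappa_0\sinh(\kappa_0d)/Z+k^2\sinh(\kappa_0d)/(\kappa_0Y)$.

The estimates are uniform for $h$ in bounded subsets of a fixed finite-dimensional space.
\end{proposition}

\begin{proof}
We first solve the flat problem at wave number $k$, with interface conditions
\begin{equation}
[\be_\parallel]=0,\qquad[(\nabla\times\be)_\parallel]=-k^2\,\hat{\mathbf{z}}\times\mathbf{P}. \label{jump}
\end{equation}
Here $\mathbf{P}(\bx)$ is an in-plane source, and brackets denote the value at $d^+$ minus that at $d^-$. Take one Fourier component $\bG\neq0$, and use the subscripts $\ell$ and $\tau$ for the directions $\hat\bG$ and $\hat{\mathbf{z}}\times\hat\bG$.

The component $e_\tau$ is proportional to $\sinh\kappa_0z$ in the gap and to $\cosh\kappa_1(D-z)$ in the slab. It is continuous, and $[e_\tau']=-k^2P_\tau$. The other components follow from $B=e_\ell'-iKe_z$ through $e_\ell=-B'/k^2\epsilon_0$ and $e_z=iKB/k^2\epsilon_0$. The function $B$ is proportional to $\cosh\kappa_0z$ in the gap and to $\sinh\kappa_1(D-z)$ in the slab, with $[B'/\epsilon_0]=0$ and $[B]=-k^2P_\ell$. Since $Y$ and $Z$ do not vanish, the solution is unique. In the gap it is
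\begin{equation}
\fl e_\tau=\frac{k^2P_\tau}{Y}\frac{\sinh\kappa_0z}{\kappa_0},\qquad e_\ell=-\frac{P_\ell}{Z}\kappa_0\sinh\kappa_0z,\qquad e_z=\frac{iKP_\ell}{Z}\cosh\kappa_0z. \label{sol}
\end{equation}
The cases $\kappa_0=0$ and $\kappa_1=0$ follow by continuity. Taking $\mathbf{P}=0$ shows that the eigenspace of the flat crystal at $k^2$ consists only of the fields $\bp u$.

Next we flatten the interface by the map $\Phi(\bx,z)=(\bx,z+\delta h(\bx)\chi(z))$. The smooth function $\chi$ equals 1 near $d$ and vanishes near $[0,b]$ and near $D$. In terms of $\tilde\bE=(D\Phi)^{\mathsf T}\bE\circ\Phi$, the two integrals in (\ref{weak}) become real symmetric forms $a_\delta$ and $m_\delta$ on $\mathcal{H}$, with bounded coefficients analytic in $\delta h$. Define $T_\delta$ by $(a_\delta+m_\delta)(T_\delta\tilde\bE,\tilde\bF)=m_\delta(\tilde\bE,\tilde\bF)$. This operator is bounded, analytic, and self-adjoint for the inner product $a_\delta+m_\delta$. At $\delta=0$ it has the isolated double eigenvalue $1/(1+k^2)$, so the associated spectral projection is analytic \cite{Kato}. We label the fields in its range by
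\begin{equation}
\int_0^b\langle\bE^\bp_\parallel\rangle u\,dz=\bp\int_0^bu^2dz. \label{norm}
\end{equation}
This defines $M$, whose eigenvalues are real by self-adjointness.

For coefficients that are smooth on each side of a smooth interface, solutions of Maxwell's equations are smooth up to the interface from each side, with the usual elliptic estimates \cite{Weber}. We apply this to $\tilde\bE$ and then to its successive $\delta$-derivatives. It shows that the Taylor expansions in $\delta$ hold on each side with all spatial derivatives. In particular, $\bE^\bp=\bp u+O(\delta)$.

Now test the equation for $\bE^\bp$ against $\bp'u$, test the flat equation for $\bp'u$ against $\bE^\bp$, and subtract:
\begin{equation}
\fl\int_0^D\epsilon_0u\,\bp'\cdot\langle\bE^{(M-k^2)\bp}\rangle\,dz=(\varepsilon-1)\left\langle\int_d^{d+\delta h}u\,\bp'\cdot\bE^{M\bp}dz\right\rangle. \label{recip}
\end{equation}
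The right-hand side is $O(\delta^2)$ because $\langle h\rangle=0$. Hence $M=k^2I+O(\delta^2)$, and the first-order field $\be^\bp$ solves the flat equations in each medium.

The tangential parts of $\bE$ and $\nabla\times\bE$ are continuous across $z=d+\delta h$. We differentiate these conditions in $\delta$. The unperturbed field and its curl have no $z$ component, $[u]=[u']=0$, and $[u'']=-k^2(\varepsilon-1)u(d)$. This gives (\ref{jump}) with
\[
\mathbf{P}=-(\varepsilon-1)u(d)\,h\,\bp,\qquad\mbox{that is,}\qquad \mathbf{P}_\bG=Z(K)\,g_\bG\,\bp.
\]
The $\bG=0$ part of $\be^\bp$ vanishes by (\ref{norm}). From (\ref{sol}), at $z=0$ we have $e_z=i(\bG\cdot\bp)g_\bG$, $e_\ell'=-\kappa_0^2p_\ell\, g_\bG$ and $e_\tau'=k^2(Z/Y)p_\tau\, g_\bG$. Summing over the two polarizations gives (\ref{near}).

Finally, $\be_\parallel$ is continuous at $z=d$, so $\bE^\bp_\parallel=\bp u(z)+\delta\be_\parallel^\bp(\bx,d)+O(\delta^2)$ in the layer between $d$ and $d+\delta h$. The order $\delta^2$ of (\ref{recip}) then reads
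\[
\fl\bp'\cdot M_2\bp\int_0^D\epsilon_0u^2dz=(\varepsilon-1)k^2u(d)\Big[u'(d)\langle h^2\rangle\,\bp\cdot\bp'+\langle h\,\bp'\cdot\be^\bp(\cdot,d)\rangle\Big].
\]
The first term is isotropic. Inserting (\ref{sol}) into the second gives (\ref{Q}).
\end{proof}

We will use circular polarization, which is a single mode only if $M$ is a multiple of the identity. A general relief is birefringent. We cancel this with three gratings that are too fine for their near field to reach the atoms.

\begin{proposition}\label{tune}
Let $h^0$ be a relief, and let $g^0$ be given by (\ref{gL}). There are a relief $h$, whose $g$ is as close to $g^0$ in $H^4(\T)$ as we wish, and reliefs $h_\delta=h+O(\delta)$ with the same wave vectors, such that $M=k_\delta^2I$ for the crystal with relief $h_\delta$ and all small $\delta$.
\end{proposition}

\begin{proof}
Directions of reciprocal vectors are dense, so we can choose $\bG_1,\bG_2,\bG_3$ pointing close to $0^\circ$, $60^\circ$ and $120^\circ$. The matrices $S_j=S_{\bG_j}$ lie in the plane of symmetric traceless matrices at mutual angles close to $120^\circ$. Hence there are $s_j>0$ with $Q(h^0)+\sum_js_jS_j=0$. For a large integer $N$, put
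\[
h=h^0+\sum_{j=1}^3A_j\cos(N\bG_j\cdot\bx),\qquad A_j^2=\frac{2s_j}{\sigma(N|\bG_j|)}.
\]
Since $\sigma(K)\sim K/(1+\varepsilon)$ at large $K$, the $A_j$ are real, nonzero and bounded in $N$. We have $Q(h)=0$. Since $Z$ grows exponentially, $g\to g^0$ in $H^4$ as $N\to\infty$.

Fix $N$. The symmetric traceless part of $M$, divided by $\delta^2$, is analytic in $(\delta,A_1,A_2)$ and vanishes at $\delta=0$ for the chosen amplitudes. Its derivatives in $A_1$ and $A_2$ there are nonzero multiples of $S_1$ and $S_2$, which are independent. By the implicit function theorem it vanishes for all small $\delta$ after a change of order $\delta$ in $A_1$ and $A_2$. Then $M$ is a multiple of $I$ plus an antisymmetric matrix, and the latter is zero because $M$ has real eigenvalues.
\end{proof}

\subsection{Optical lattices}

\noindent We wish to simulate a two-dimensional gas in a continuous real potential $V$ on $\T$. Let $E_j(\mathbf{q})$ be the Bloch bands of $-\nabla^2+V$. For a coupling $\beta\ge0$, the GP energy is
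\begin{equation}
\mathcal{E}(f)=q(f)+\frac{\beta}{2}\int_\T|f|^4,\qquad q(f)=\int_\T|\nabla f|^2+V|f|^2.
\end{equation}
It has a unique positive normalized minimizer $f_0$ (see e.g.\ \cite{LSY}), with energy $e_0$ and chemical potential $\mu$. The operator $H_0=-\nabla^2+V+\beta f_0^2-\mu$ has $f_0$ as its ground state, at energy zero. We call its spectral gap $\gamma>0$.

The actual atoms move in three dimensions. We describe them on $\T\times(-b,b)$ by
\begin{equation}
H=-\nabla^2+\delta^{-2}u(z)^2+R, \label{H}
\end{equation}
with Neumann conditions at $z=\pm b$, which do not suppress the density there. Dirichlet conditions give the same results. Section 3 will show that the remaining potential has the form
\begin{equation}
R=\delta^{-1}z^2s(\bx)+r(\bx)+O(\delta+z^2+\delta^{-1}z^4), \label{R}
\end{equation}
with $s$ and $r$ continuous.

Let $\varphi>0$ be the normalized ground state of $H_z=-\partial_z^2+\delta^{-2}u^2$, and let $\nu$ be its energy. Since $u^2=z^2+O(z^4)$ has a single minimum, the harmonic approximation \cite{Simon} gives $\nu=\delta^{-1}+O(1)$, a gap above $\nu$ of at least $\delta^{-1}$, and
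\begin{equation}
\fl\int z^2\varphi^2=\frac\delta2+O(\delta^2),\quad\int z^{2j}\varphi^2=O(\delta^j),\quad\int\varphi^4\sim(2\pi\delta)^{-1/2},\quad\int\varphi^6=O(\delta^{-1}). \label{mom}
\end{equation}
We take the three-dimensional coupling to be $\beta_\delta=\beta/\int\varphi^4$. We write $\Psi_0>0$ for the normalized minimizer of $(\Psi,H\Psi)+\frac12\beta_\delta\int|\Psi|^4$, and $e_\delta$ for its energy.

It is known that a varying transverse frequency acts as a potential \cite{Schwartz}, and the reduction of the GP equation under tight confinement is standard \cite{BenAbdallah}. We need the following quantitative version.

\begin{proposition}\label{reduce}
Suppose that $|s/2+r-c-V|\le\eta\le1$ on $\T$ for some constant $c$, and put $E_*=\nu+c$. For small $\delta$:

(i) The Bloch bands of $H$ satisfy $|E^H_j(\mathbf{q})-E_*-E_j(\mathbf{q})|\le\eta+C\delta$ for all $j$ and $\mathbf{q}$ with $E_j(\mathbf{q})\le1/2\delta$.

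(ii) $|e_\delta-E_*-e_0|\le\eta+C\delta$ and $\|\Psi_0-f_0\varphi\|^2\le4(\eta+C\delta)/\gamma$.

(iii) For $0<z_0<b$,
\begin{equation}
\int_{|z|>z_0}\Psi_0^2\le3e^6\exp\left(-\frac{1-\cos kz_0}{k^2\delta}\right). \label{tail}
\end{equation}
\end{proposition}

\begin{proof}
We write $\eta'$ for $\eta+C\delta$, allowing $C$ to grow from line to line. Decompose $\Psi=f(\bx)\varphi(z)+\zeta$, with $\int\varphi\zeta\,dz=0$ for each $\bx$, and let $\mathcal{A}=(\zeta,(H_z-\nu)\zeta)$. The gap of $H_z$ gives
\begin{equation}
\|\zeta\|^2\le\delta\mathcal{A},\qquad\delta^{-2}\|u\zeta\|^2\le\mathcal{A}+\nu\|\zeta\|^2\le3\mathcal{A}. \label{gap}
\end{equation}
We expand the quadratic form:
\[
(\Psi,(H-E_*)\Psi)=\|\nabla f\|^2+\|\nabla_\bx\zeta\|^2+\mathcal{A}+(\Psi,(R-c)\Psi).
\]
By (\ref{R}) and (\ref{mom}), $\int(R-c)\varphi^2dz$ differs from $V$ by at most $\eta'$. We also have $|R-c|\le C(1+u^2/\delta)$. By (\ref{gap}), the term of $R-c$ quadratic in $\zeta$ is thus at most $C\delta\mathcal{A}$ in modulus. By (\ref{mom}), the cross term is at most $C\|f\|\|\zeta\|\le C\delta\|f\|^2+\mathcal{A}/4$. Therefore
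\begin{eqnarray}
(\Psi,(H-E_*)\Psi)&\ge& q(f)-\eta'\|f\|^2+\mathcal{A}/2, \label{low}\\
(f\varphi,(H-E_*)f\varphi)&\le& q(f)+\eta'\|f\|^2. \label{up}
\end{eqnarray}
These bounds hold for any Bloch condition in $\bx$. As $\mathcal{A}/2\ge\|\zeta\|^2/2\delta$, the min-max principle gives (i).

For (ii), the trial state $f_0\varphi$ gives $e_\delta-E_*\le e_0+\eta'$. Now decompose $\Psi_0$, for which $f>0$. By (\ref{low}), $f$ is bounded in $H^1(\T)$ and hence in $L^6(\T)$. Convexity and (\ref{mom}) give
\[
\fl\frac{\beta_\delta}{2}\int\Psi_0^4\ge\frac\beta2\int f^4-2\beta_\delta\|f\|_6^3\|\varphi\|_6^3\|\zeta\|\ge\frac\beta2\int f^4-C\delta-\frac{\mathcal{A}}{4}.
\]
Thus $e_\delta-E_*\ge\mathcal{E}(f)-\eta'+\mathcal{A}/4$. Expanding the square verifies the identity
\[
\mathcal{E}(f)-e_0=(f,H_0f)+\frac\beta2\int(f^2-f_0^2)^2+\mu(\|f\|^2-1).
\]
Let $f^\perp$ be the part of $f$ orthogonal to $f_0$. Since $\|f\|^2-1=-\|\zeta\|^2$, we obtain
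\begin{equation}
e_0-\eta'+\gamma\|f^\perp\|^2+\mathcal{A}/5\le e_\delta-E_*\le e_0+\eta'. \label{sandwich}
\end{equation}
This proves the energy bound. As $0\le(f,f_0)\le1$, it also gives
\[
\|\Psi_0-f_0\varphi\|^2\le2(\|f^\perp\|^2+\|\zeta\|^2)\le4\eta'/\gamma
\]
once $5\gamma\delta\le1$.

For (iii) we use Agmon's method \cite{Agmon}. By (\ref{low}) and (\ref{sandwich}) the interaction energy is bounded, so the chemical potential of $\Psi_0$ satisfies $\mu_\delta\le\delta^{-1}+C$. Let $\rho=(1-\cos kz)/2k^2\delta$, so that $\rho'=u/2\delta$. Testing the GP equation against $e^{2\rho}\Psi_0$ gives
\begin{equation}
\fl\|\nabla(e^\rho\Psi_0)\|^2+\int\left(\frac{3u^2}{4\delta^2}+R+\beta_\delta\Psi_0^2-\mu_\delta\right)e^{2\rho}\Psi_0^2=0. \label{agmon}
\end{equation}
For small $\delta$ the bracket is at least $u^2/2\delta^2-2/\delta$. It is therefore at least $1/\delta$ where $u^2\ge6\delta$. Elsewhere it is at least $-2/\delta$, and there $\rho\le u^2/2\delta\le3$. Hence $\int e^{2\rho}\Psi_0^2\le3e^6$, which implies (\ref{tail}).
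\end{proof}

\section{Optical lattices induced by a corrugated crystal}

\noindent We take the relief $h_\delta$ of Proposition \ref{tune} and excite the single mode $\bE=(\bE^{\hat{\mathbf{x}}}+i\bE^{\hat{\mathbf{y}}})/\sqrt2$. The light is far blue detuned and the atomic polarizability is scalar, as for a ground state with $J=0$. The dipole potential is then a positive multiple of the intensity \cite{Grimm}, and we set the power so that
\begin{equation}
U=\delta^{-2}|\bE|^2=\frac{1}{2\delta^2}\left(|\bE^{\hat{\mathbf{x}}}|^2+|\bE^{\hat{\mathbf{y}}}|^2\right).
\end{equation}
The field $\bE_\parallel$ is exactly odd in $z$, and $E_z$ is exactly even. Proposition \ref{field} therefore gives, for $|z|\le b$,
\begin{equation}
U=\frac{u^2}{\delta^2}+\frac{z^2}{\delta}(\nabla^2+L)g+\frac12|\nabla g|^2+O(\delta+z^2+\delta^{-1}z^4). \label{U}
\end{equation}
Replacing $h$ by $h_\delta$ changes $g$ by $O(\delta)$, which is within the error term.

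The atoms also feel the CP potential \cite{Buhmann}
\begin{equation}
W(\mathbf{r})=\frac{\hbar\mu_0}{2\pi}\int_0^\infty d\xi\,\xi^2\alpha(i\xi)\,\mathrm{tr}\,\mathsf{G}^{\mathrm{sc}}(\mathbf{r},\mathbf{r},i\xi).
\end{equation}
Here $\alpha(i\xi)>0$ is the polarizability, and $\mathsf{G}^{\mathrm{sc}}$ is the scattering part of the inverse of the positive operator $\nabla\times\nabla\times{}+\xi^2\epsilon(\mathbf{r},i\xi)$, with the speed of light set to one. We bound $W$ by operator positivity at imaginary frequency, a tool also used in \cite{Rahi}.

A passive dielectric has $\varepsilon(i\xi)\ge1$, so adding material increases this operator and decreases its inverse. The difference of two such Green functions is smooth in the common vacuum region, so the inequality passes to their traces at coinciding points. Thus $W$ lies between the potentials of two flat stacks, with half-gaps $d\pm\delta\max|h_\delta|$. For $|z|\le b$ these are even in $z$. They are also smooth in $z$ and in the gap width, because the Lifshitz integrals that give them converge exponentially. Hence
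\begin{equation}
W=W_0+O(\delta+z^2) \label{W}
\end{equation}
for a constant $W_0$.

Equations (\ref{U}) and (\ref{W}) show that $-\nabla^2+U+W$ has the form (\ref{H}), (\ref{R}). The effective potential is $s/2+r=W_0+V_g$, where
\begin{equation}
V_g=\frac12\left(|\nabla g|^2+\nabla^2g+Lg\right). \label{Vg}
\end{equation}

The first term is the light shift in the central plane. It vanishes at every critical point of $g$, so on its own it gives only a restricted family of potentials. The other two terms are the modulation of the zero-point energy across the gap, and they are of the same order. The combination $|\nabla g|^2+\nabla^2g$ is familiar from supersymmetric quantum mechanics \cite{Witten}, and the Cole-Hopf substitution $w=e^g$ linearizes it \cite{Hopf}. For $L=0$ this is the classical way to solve $V_g=V+\mathrm{const}$. The nonlocal term $Lg$, which comes from retardation, need not be small, but it creates no obstruction.

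\begin{proposition}\label{inverse}
For every smooth real $V$ on $\T$ there is a smooth real $g$ of zero mean such that $V_g-V$ is constant.
\end{proposition}

\begin{proof}
For real $\Theta\in L^4(\T)$, let $w$ be the normalized ground state of $-\nabla^2+\Theta$, with energy $e(\Theta)$. The eigenvalue is simple, $w$ lies in $H^2\subset C^0$, and $w>0$ everywhere by Harnack's inequality \cite{GT}. Put $\mathcal{G}(\Theta)=\log w-\langle\log w\rangle$. Then
\begin{equation}
\nabla^2\mathcal{G}+|\nabla\mathcal{G}|^2=\Theta-e(\Theta). \label{CH}
\end{equation}
The ground state depends continuously on $\Theta$ in the $H^2$ norm and is strictly positive. Hence $\mathcal{G}$ is continuous from $L^4$ to $H^1$.

The inequalities of H\"older and of Gagliardo-Nirenberg in two dimensions give
\[
\left|\int\Theta w^2\right|\le\|\Theta\|_4\|w\|_{8/3}^2\le C\|\Theta\|_4\|w\|_{H^1}^{1/2}.
\]
Therefore
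\[
e(\Theta)\ge\min_{v\ge0}\left(v^2-1-C\|\Theta\|_4v^{1/2}\right)\ge-1-C\|\Theta\|_4^{4/3}.
\]
Averaging (\ref{CH}) over the cell, we find
\begin{equation}
\langle|\nabla\mathcal{G}|^2\rangle=\langle\Theta\rangle-e(\Theta)\le C\left(1+\|\Theta\|_4^{4/3}\right). \label{sub}
\end{equation}

Consider the map $g\mapsto\mathcal{G}(2V-Lg)$ on the real functions of zero mean in $H^1$. It is continuous and compact, since $L$ is bounded on $H^1$ and $H^1$ embeds compactly in $L^4$. By (\ref{sub}) and Poincar\'e's inequality,
\[
\|\mathcal{G}(2V-Lg)\|_{H^1}\le C\left(1+\|g\|_{H^1}^{2/3}\right).
\]
The growth is sublinear, so a large ball is mapped into itself. Schauder's theorem \cite{GT} gives a fixed point $g$, and (\ref{CH}) then reads $V_g=V-e(2V-Lg)/2$.

Finally, $g\in H^2$ because $w\in H^2$ is positive. If $g\in H^l$ with $l\ge2$, then $2V-Lg\in H^l$, so $w$ and $g$ lie in $H^{l+2}$. Thus $g$ is smooth.
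\end{proof}

\section{Results and discussion}

\noindent We can now state the main result.

\begin{theorem}\label{main}
Fix any dielectric constant $\varepsilon>1$, any wave number $k$, any lattice $\Lambda$, and lengths $0<b<d<\pi/2k$. Let $V$ be any continuous real $\Lambda$-periodic potential, and let $\beta\ge0$ and $0<\eta\le1$.

Then there are $\delta_0>0$, a constant $C$, and uniformly bounded reliefs $h_\delta$, such that for $0<\delta<\delta_0$ the crystal (\ref{crystal}) has a Bloch mode $\bE$ of wave number $k+O(\delta^2)$ with the following properties. Here $U=\delta^{-2}|\bE|^2$ and $H=-\nabla^2+U+W$, and $E_*$ is a constant energy offset.

(a) Every Bloch band $E_j(\mathbf{q})\le1/2\delta$ of $-\nabla^2+V$ differs from the corresponding band of $H-E_*$ by at most $\eta+C\delta$.

(b) The GP ground state satisfies $|e_\delta-E_*-e_0|\le\eta+C\delta$ and $\|\Psi_0-f_0\varphi\|^2\le4(\eta+C\delta)/\gamma$, where $\gamma$ depends only on $V$, $\Lambda$ and $\beta$.

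(c) At every point of every dielectric surface, $U=\delta^{-2}u(d)^2(1+O(\delta))$. The fraction of atoms with $|z|>z_0$ obeys the exponential bound (\ref{tail}).
\end{theorem}

\begin{proof}
Choose a smooth potential within $\eta/3$ of $V$ and apply Proposition \ref{inverse} to it. The map $g\mapsto V_g$ is continuous from $H^4(\T)$ to $C^0(\T)$. We can therefore truncate the Fourier series of the solution to a polynomial $g^0$, changing $V_g$ by at most $\eta/3$. The corresponding relief is
\begin{equation}
h^0_\bG=-\frac{Z(K)}{(\varepsilon-1)u(d)}\,g^0_\bG. \label{design}
\end{equation}
Proposition \ref{tune} makes the two polarizations exactly degenerate, with a further change of at most $\eta/3$ in $V_g$. By (\ref{U}) and (\ref{W}), Proposition \ref{reduce} applies to the circularly polarized mode. It gives (a), (b) and (\ref{tail}). The value of $U$ on the surfaces follows from Proposition \ref{field}(i).
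\end{proof}

Taking $\eta$ small and then $\delta$ small makes all the errors as small as we wish. By periodicity, every gap of the stack carries the same lattice.

As a first example, consider a square lattice of period $2\pi/K$, and take $g=g_0(\cos Kx+\cos Ky)$. By (\ref{design}) the relief has the same shape. The matrix $M$ commutes with rotations by $90^\circ$ and has real eigenvalues, so it is scalar and no extra gratings are needed. The potential is
\begin{equation}
\fl V_g=\frac{g_0^2K^2}{2}(\sin^2Kx+\sin^2Ky)-\frac{g_0}{2}\left(K^2-k^2-k^2\frac{Z}{Y}\right)(\cos Kx+\cos Ky).
\end{equation}
The first term is the usual square optical lattice, with $K$ set by the surface. The second comes from the zero-point motion and shifts its sublattices relative to each other.

As a second example, let $\Lambda$ be a supercell, and let $V$ be a square lattice with one Gaussian well per supercell. This is the kind of defect that \cite{Barragan} hoped to induce. The theorem applies, and (\ref{design}) gives the surface as a filtered logarithm of the ground state of $-\nabla^2+2V-Lg$. The same holds for honeycomb and kagome lattices, for vacancies, and for any fixed realization of disorder in a supercell.

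Part (c) removes the obstacle raised in \cite{Barragan}, since no intensity minimum of the mode that traps the atoms lies on the dielectric. For $\beta=0$ it also bounds the loss to the walls. Let $\vartheta(z)$ be a smooth cutoff that equals 1 for $|z|\le z_0$ and vanishes near $|z|=b$. Equation (\ref{agmon}) gives $\|\nabla(e^\rho\Psi_0)\|^2\le2e^6/\delta$, and hence
\[
\|(H-e_\delta)\vartheta\Psi_0\|\le C\delta^{-1}e^{-\rho(z_0)}.
\]
Consider any evolution that does not increase the norm and whose generator agrees with $H$ in $|z|<b$. By Duhamel's formula, $\vartheta\Psi_0$ stays nearly stationary for times exponentially long in $1/\delta$. This holds even if the walls absorb every atom that reaches them.

Photon scattering also stays low, because the atoms sit at a node. From (\ref{mom}), (\ref{gap}) and (\ref{sandwich}), the mean light shift is $(2\delta)^{-1}(1+O(\delta^{1/2}))$. This is a quarter of the transverse level spacing $2/\delta$. To leading order the atoms scatter as many photons as they would in a flat dark sheet of the same stiffness.

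The price of the construction is intensity. The factor $Z(K)$ in (\ref{design}) grows as $e^{Kd}$, so fine details of $V$ force $\delta$ to be small, and the intensity at the walls grows as $\delta^{-2}$. An exponential loss of this kind affects every near-field scheme. In a vacuum layer $|z|<d$, a field component with in-plane wave vector $\mathbf{Q}$ satisfies
\[
\bE_{\mathbf{Q}}(0)=\frac{\bE_{\mathbf{Q}}(d)+\bE_{\mathbf{Q}}(-d)}{2\cosh\left(d\sqrt{|\mathbf{Q}|^2-k^2}\right)}.
\]
Since $|\mathbf{Q}|+|\mathbf{Q}+\bG|\ge K$, the Cauchy-Schwarz inequality bounds the harmonic $\bG$ of the central intensity by $Ce^{-Kd}$ times the mean intensity on the planes $z=\pm d$. We do not claim that our design uses the least possible power.

Several limitations remain. The constants $C$ and $\delta_0$ depend on all the data, including $V$ and $\eta$, and we have not evaluated them. For gaps of a few tens of nanometres we expect the lateral CP force, which is part of the error $C\delta$, to be important at accessible intensities. A practical design would have to include it. We have also assumed an infinite, lossless crystal and the GP description of the gas, and we have not studied how to load the atoms or couple light into the mode.

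\section{Conclusions}

\noindent We have proved that a single extended mode of a crystal made from any lossless dielectric can induce any continuous two-dimensional periodic potential, with or without defects, to any accuracy. The same mode keeps the atoms away from the material. The light shift in the dark plane and the zero-point energy across it combine into one equation for the surface, and this equation has a solution for every smooth target. The geometry of the lattice is therefore no obstacle in principle. What remains open is the least intensity needed to realize a given potential with a given accuracy.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Barragan} Barragan A M, Mondragon-Shem I and Vinck-Posada H 2009 Ultracold atoms in optical lattices induced by photonic crystals arXiv:0911.5185
\bibitem{Hung} Hung C-L, Meenehan S M, Chang D E, Painter O and Kimble H J 2013 \textit{New J. Phys.} \textbf{15} 083026
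\bibitem{Tudela} Gonz\'alez-Tudela A, Hung C-L, Chang D E, Cirac J I and Kimble H J 2015 \textit{Nat. Photon.} \textbf{9} 320
\bibitem{Yu} Yu S-P, Muniz J A, Hung C-L and Kimble H J 2019 \textit{Proc. Natl Acad. Sci. USA} \textbf{116} 12743
\bibitem{Gullans} Gullans M \textit{et al} 2012 \textit{Phys. Rev. Lett.} \textbf{109} 235309
\bibitem{Bellouvet} Bellouvet M, Busquet C, Zhang J, Lalanne P, Bouyer P and Bernon S 2017 Doubly-dressed states for near-field trapping and subwavelength lattice structuration arXiv:1710.05696
\bibitem{Fang} Fang C, Kim M, Saffman M, Choy J T and Kats M 2026 Metasurfaces for neutral-atom trapping arXiv:2605.30498
\bibitem{Lacki} Lacki M, Zoller P and Baranov M A 2019 Stroboscopic painting of optical potentials for atoms with subwavelength resolution arXiv:1906.07649
\bibitem{Subhankar} Subhankar S \textit{et al} 2019 Floquet engineering of optical lattices with spatial features and periodicity below the diffraction limit arXiv:1906.07646
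\bibitem{Johnson} Johnson S G, Ibanescu M, Skorobogatiy M A, Weisberg O, Joannopoulos J D and Fink Y 2002 \textit{Phys. Rev. E} \textbf{65} 066611
\bibitem{Kato} Kato T 1976 \textit{Perturbation Theory for Linear Operators} (Berlin: Springer) ch VII
\bibitem{Weber} Weber C 1981 \textit{Math. Methods Appl. Sci.} \textbf{3} 523
\bibitem{LSY} Lieb E H, Seiringer R and Yngvason J 2000 \textit{Phys. Rev. A} \textbf{61} 043602
\bibitem{Simon} Simon B 1983 \textit{Ann. Inst. H. Poincar\'e A} \textbf{38} 295
\bibitem{Schwartz} Schwartz S, Cozzini M, Menotti C, Carusotto I, Bouyer P and Stringari S 2006 \textit{New J. Phys.} \textbf{8} 162
\bibitem{BenAbdallah} Ben Abdallah N, M\'ehats F, Schmeiser C and Weish\"aupl R M 2005 \textit{SIAM J. Math. Anal.} \textbf{37} 189
\bibitem{Agmon} Agmon S 1982 \textit{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton: Princeton University Press)
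\bibitem{Grimm} Grimm R, Weidem\"uller M and Ovchinnikov Yu B 2000 \textit{Adv. At. Mol. Opt. Phys.} \textbf{42} 95
\bibitem{Buhmann} Buhmann S Y, Kn\"oll L, Welsch D-G and Dung H T 2004 \textit{Phys. Rev. A} \textbf{70} 052117
\bibitem{Rahi} Rahi S J, Kardar M and Emig T 2010 \textit{Phys. Rev. Lett.} \textbf{105} 070404
\bibitem{Witten} Witten E 1982 \textit{J. Differential Geom.} \textbf{17} 661
\bibitem{Hopf} Hopf E 1950 \textit{Commun. Pure Appl. Math.} \textbf{3} 201; Cole J D 1951 \textit{Q. Appl. Math.} \textbf{9} 225
\bibitem{GT} Gilbarg D and Trudinger N S 2001 \textit{Elliptic Partial Differential Equations of Second Order} (Berlin: Springer) chs 8 and 11
\end{thebibliography}

\end{document}
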